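\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ctop}{\mathfrak{C}(\mathsf{Top},\R^2)}
\newcommand{\Csm}{\mathfrak{C}(\mathsf{C}^\infty,\R^2)}

\begin{document}

\title{Surface classification without Borel triangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E15, 57K20; Secondary 54H05.}

\begin{abstract}
We give a short proof of the theorem of Bergfalk and Smythe that homeomorphism of surfaces and diffeomorphism of smooth surfaces are complete for countable structures. Earlier proofs pass through Borel versions of the Jordan--Schoenflies and triangulation theorems. We replace both by one application of Luzin's separation theorem, and then read a complete invariant off the intersection pattern of a basis of discs. We also prove the lower bound directly, without appeal to the Camerlo--Gao theorem.
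\end{abstract}

\maketitle

\section{Introduction}

Surfaces, compact or not, were classified by Ker\'ekj\'art\'o and Richards \cite{Ker,Ric}: a surface is determined by its genus, its orientability class, and a nested triple of spaces of ends. Invariant descriptive set theory asks more of a classification. The invariants should be Borel functions of the data presenting the object, which for a surface is an atlas with merely continuous transition maps. Bergfalk and Smythe \cite{BS} set up Borel spaces of such atlases, and their principal result on the homeomorphism problem is the following \cite[Theorem E]{BS}.

\begin{theoremA}[Bergfalk--Smythe]
The homeomorphism relation on connected topological $2$-manifolds and the diffeomorphism relation on connected smooth $2$-manifolds are both complete for countable structures.
\end{theoremA}

In other words, each relation is Borel bireducible with isomorphism of countable graphs. Our purpose is to give a simpler proof of this theorem, for the same parameter spaces. The results of \cite{BS} on Lie groups and hyperbolic manifolds are independent of it and are not treated here.

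Most of the original proof is spent on making genus and orientability Borel. These are normally computed from a triangulation. Bergfalk and Smythe therefore prove a Borel Jordan--Schoenflies theorem, refine each atlas to a locally finite one, deduce a Borel triangulation theorem, and extract a Borel exhaustion by finite polyhedra \cite[\S\S3.3, 4.1, 4.2]{BS}. They remark that they had looked for a shorter route to this exhaustion. Our observation is that an exhaustion by arbitrary compact sets, however wild, will do.

\begin{theoremB}
The genus and the orientability of a surface of finite genus in the Hilbert cube are Borel functions of any exhaustion of that surface by compact sets.
\end{theoremB}

The precise statement is Theorem \ref{thm:key}, and the reason is brief. For a surface $U$ of finite genus there is exactly one closed surface $\Sigma$ such that $\Sigma$ minus a disc embeds in $U$ and every compact subset of $U$ embeds in $\Sigma$. Both conditions assert that embeddings \emph{exist}, so they are analytic. There are only countably many $\Sigma$, so Luzin's separation theorem applies. Classical surface topology is thus used on one surface at a time, and none of its constructions needs to be made measurable.

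The ends can be handled directly too. In place of the trees of submanifolds and the chain of reductions in \cite[\S\S4.3--4.5]{BS}, we use three binary relations on a fixed countable set, all defined by the single formula \eqref{eq:R} below.

Let us say what comes from earlier work. The parametrization, and the plan of combining the Ker\'ekj\'art\'o--Richards theorem with Stone duality, are those of \cite{BS}; an algebraic form of the classification goes back to Goldman \cite{Gol}. The principle that a countable partition into analytic sets is a Borel partition is used in \cite[\S3.2]{BS} for homeomorphism types of compact manifolds. Surfaces of finite genus have uncountably many homeomorphism types, and it is the two-sided embedding condition that brings them within reach of this principle. Hoganson and Zomback \cite{HZ} obtained the analogue of Theorem A for orientable surfaces supplied with a pants decomposition. Iannella and Weinstein \cite{IW} gave another proof of the upper bound, which extends to $3$-manifolds; in dimension $2$ it uses the Borel triangulation theorem of \cite{BS}. They also report that Gompf and Panagiotopoulos have announced an approach in all dimensions.

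For the lower bound, the idea of deleting a closed subset of the Cantor set from the sphere is due to Conley and Kulikov (see \cite[Theorem 4.3]{BS}). It reduces the matter to the theorem of Camerlo and Gao \cite{CG} that homeomorphism of such sets is complete for countable structures, a theorem recently strengthened in \cite{GHM}. We include a one-page proof of what is needed. Its ingredients are not new: it combines the labelled trees of Friedman and Stanley \cite{FS} with Cantor--Bendixson markers of the kind familiar from the theory of countable Boolean algebras \cite{Ket,CG}. A reader content to quote \cite{CG}, as is done in \cite{BS}, may skip it.

\subsection{Organization of the paper}
Section \ref{sec:prelim} lists the classical results that we use. No lemma of \cite{BS} is among them. Section \ref{sec:param} recalls the parameter spaces, proves Theorem B, and applies it to atlases. Section \ref{sec:main} proves Theorem A and extends it to disconnected surfaces. Section \ref{sec:questions} records two questions.

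\section{Preliminaries}\label{sec:prelim}

\subsection{Descriptive set theory}
A \emph{Borel reduction} of an equivalence relation $E$ to an equivalence relation $F$ is a Borel map $f$ with $xEy\Leftrightarrow f(x)Ff(y)$. We call $E$ \emph{classifiable by countable structures} if it Borel reduces to isomorphism of countable structures in some countable language. It is \emph{complete for countable structures} if, in addition, every such isomorphism relation Borel reduces to $E$. Write $Q=[0,1]^\N$ for the Hilbert cube, and $\K(Q)$ for the Polish space of its compact subsets with the Vietoris topology. We use three standard facts.

\begin{itemize}
\item Isomorphism of graphs on $\N$ is complete for countable structures \cite{FS}, \cite[\S13.1]{Gao}.
\item (\textbf{Luzin separation}) Countably many pairwise disjoint analytic subsets of a Polish space can be enlarged to pairwise disjoint Borel sets \cite[\S14.B]{Kec}.
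\item The sets $\{K\mid K\cap O\neq\varnothing\}$, for $O\subseteq Q$ open, generate the Borel $\sigma$-algebra of $\K(Q)$ \cite[\S12.C]{Kec}.
\end{itemize}

We write $K\hookrightarrow L$ if $K$ is homeomorphic to a subspace of $L$.

\begin{lemma}\label{lem:emb}
The relation $K\hookrightarrow L$ on $\K(Q)$ is analytic.
\end{lemma}

\begin{proof}
It holds if and only if some $R\in\K(Q\times Q)$ is the graph of an injection, has first projection $K$, and has second projection contained in $L$. The last two conditions are closed. The first fails exactly when, for some $n\geq1$, the set $R$ contains two points at distance at least $1/n$ that share a coordinate. For each $n$ this too is a closed condition.
\end{proof}

\subsection{Surfaces}\label{sub:surfaces}
A \emph{surface} is a nonempty, connected, second countable, Hausdorff $2$-manifold without boundary. A \emph{compact subsurface} is a subspace $F$ that is a compact connected $2$-manifold, possibly with boundary. Capping its boundary circles with discs gives a closed surface $\widehat F$, and its \emph{genus} is $g(F)=1-\chi(\widehat F)/2\in\frac12\N$. The following facts are classical; see \cite[Ch.~I]{AS} and \cite{Ric} for the first three and \cite{Mun,Hat} for the last.

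\begin{enumerate}[label=(S\arabic*)]
\item Every compact subset of a surface lies in a compact subsurface.
\item A compact connected $2$-manifold is determined by its genus, its orientability, and its number of boundary circles.
\item If $F\hookrightarrow F'$ for two such manifolds, then $g(F)\leq g(F')$, and $F$ is orientable if $F'$ is.
\item Homeomorphic smooth surfaces are diffeomorphic.
\end{enumerate}

The genus of a surface is the supremum of the genera of its compact subsurfaces. Let $\mathcal S$ be the countable set of homeomorphism types of closed surfaces. If a surface $U$ has finite genus, then by (S1) and (S3) all sufficiently large compact subsurfaces $F\subseteq U$ have the genus and orientability of $U$. By (S2) they all have the same $\widehat F\in\mathcal S$, which we denote by $\widehat U$.

There are four \emph{orientability classes}. A surface $M$ may be \emph{orientable}. It may be \emph{infinitely nonorientable}, meaning that $M\setminus K$ is nonorientable for every compact $K$. Otherwise $2g(F)$ has the same parity for all sufficiently large compact subsurfaces $F$, and $M$ is accordingly \emph{odd} or \emph{even nonorientable} \cite{Ric}.

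An open subset of a surface is \emph{nonplanar} if it contains a compact subsurface of positive genus. We treat three properties of open sets in parallel:
\[
P_0:\ \text{nonempty},\qquad P_1:\ \text{nonplanar},\qquad P_2:\ \text{nonorientable}.
\]
Each holds of an open set exactly when some compact subsurface in that set witnesses it. So each passes to larger open sets, and holds of an open set if and only if it holds of one of its components.

\subsection{Ends}
An \emph{end} $e$ of a surface $M$ assigns to each compact $K\subseteq M$ a component $e(K)$ of $M\setminus K$, in such a way that $e(L)\subseteq e(K)$ whenever $K\subseteq L$. Let $E(M)$ be the set of ends. For open $W\subseteq M$ put
\[
W^*=\{e\in E(M)\mid e(K)\subseteq W\text{ for some compact }K\},
\]
and note that $(W_1\cap W_2)^*=W_1^*\cap W_2^*$. The open subsets of $M$, together with the sets $V\cup V^*$ for $V$ a component of the complement of a compact set, form a basis for a compact Hausdorff topology on $M\cup E(M)$ \cite{Fre,Ray}. For fixed $K$, the open sets $V^*=\{e\mid e(K)=V\}$ partition the compact space $E(M)$. Hence only finitely many of them are nonempty, and $W^*$ is clopen whenever $W$ is a union of components of $M\setminus K$. For $i=0,1,2$ define the closed set
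\[
E_i(M)=\{e\in E(M)\mid e(K)\text{ has }P_i\text{ for every compact }K\}.
\]
Thus $E_0(M)=E(M)$, while $E_1(M)$ and $E_2(M)$ consist of the nonplanar and the nonorientable ends.

\begin{theorem}[Ker\'ekj\'art\'o--Richards {\cite[Theorem 1]{Ric}}]\label{thm:KR}
Two surfaces $M$ and $N$ are homeomorphic exactly when they agree in genus and orientability class and some homeomorphism $E(M)\to E(N)$ carries $E_i(M)$ onto $E_i(N)$ for $i=1,2$.
\end{theorem}

\section{Parameter spaces of surfaces}\label{sec:param}

\subsection{Atlases and discs}
We recall the definitions of \cite[\S3.1]{BS}. A \emph{parameter} $x$ consists of open sets $U_{i,j}\subseteq U_i:=U_{i,i}\subseteq\R^2$ and homeomorphisms $\varphi_{i,j}\colon U_{i,j}\to U_{j,i}$, for $i,j\in\N$, such that $(i,z)\sim(j,\varphi_{i,j}(z))$ defines an equivalence relation on $\coprod_iU_i$. We write $M_x$ for the quotient and $\pi_i\colon U_i\to M_x$ for the natural open embeddings. Fix a countable dense set $Z\subseteq\R^2$. The Borel structure on parameters is generated by the conditions
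\[
\text{``}L\subseteq U_{i,j}\text{''}\qquad\text{and}\qquad\text{``}q\in U_{i,j}\text{ and }\varphi_{i,j}(q)\in O\text{''},
\]
where $L\subseteq\R^2$ is compact, $O\subseteq\R^2$ is open, and $q\in Z$.

The space $\Ctop$ consists of the $x$ for which $M_x$ is a surface, and its subspace $\Csm$ of those for which all $\varphi_{i,j}$ are smooth. Theorem A concerns homeomorphism on the first space and diffeomorphism on the second.\footnote{If the empty manifold is admitted, its parameters form one further Borel class, which can be given an invariant of its own. We ignore it.}

\begin{lemma}\label{lem:discs}
To each $x$ for which $M_x$ is a nonempty manifold one can assign a basis $(D_n)_{n\in\N}$ of relatively compact connected open subsets of $M_x$, points $p_n\in D_n$, and an embedding $h=(h_n)_{n\in\N}\colon M_x\to Q$, so that $D_n=\{h_n>0\}$ and each number $h_n(p_k)$ is a Borel function of $x$.
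\end{lemma}

\begin{proof}
Fix an enumeration of $\N\times Z\times\mathbb Q_{>0}$. Let $(i_n,q_n,\rho_n)$ be the $n$th triple $(i,q,\rho)$ for which the closed disc $\overline B(q,\rho)$ lies in $U_i$. This triple is a Borel function of $x$. Put $D_n=\pi_{i_n}[B(q_n,\rho_n)]$ and $p_n=\pi_{i_n}(q_n)$, and let
\[
h_n(\pi_{i_n}(z))=\max\{0,\,1-|z-q_n|/\rho_n\}\qquad(z\in U_{i_n}),
\]
with $h_n=0$ outside this chart. The set $\pi_{i_n}[\overline B(q_n,\rho_n)]$ is compact, hence closed in $M_x$, so $h_n$ is continuous. The sets $\{h_n>0\}$ form a basis of a Hausdorff space, so $h$ is an embedding. Finally, $h_n(p_k)$ is given by the displayed formula with $z=\varphi_{i_k,i_n}(q_k)$ if $q_k\in U_{i_k,i_n}$, and is $0$ otherwise.
\end{proof}

The upper bound will use nothing about $x$ beyond these data. For finite $s\subseteq\N$ put $D_s=\bigcup_{n\in s}D_n$, and call $s$ \emph{connected} if $D_s$ is nonempty and connected. In that case $D_s$ is a surface. It has finite genus by (S1) and (S3), so $\widehat D_s\in\mathcal S$ is defined. Every compact subset of $M_x$ lies in $D_r$ for some finite $r$, and an open set misses $\overline{D_r}$ if and only if it misses $D_r$. Moreover, for open $V\subseteq M_x$,
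\begin{equation}\label{eq:local}
V\text{ has }P_i\iff\text{there is a connected $s$ such that $D_s\subseteq V$ and $\widehat D_s$ has $P_i$.}
\end{equation}
Indeed, $\widehat D_s$ has $P_i$ exactly when $D_s$ does, and a compact subsurface of $V$ is covered by finitely many discs $D_n\subseteq V$ that meet it.

\subsection{Genus and orientability by separation}
An \emph{exhaustion} of a space $U$ is an increasing sequence of compact subsets of $U$ such that every compact subset of $U$ lies in one of them. Here is Theorem B.

\begin{theorem}\label{thm:key}
There is a Borel map $\tau\colon\K(Q)^\N\to\mathcal S$ which takes every exhaustion of every surface $U\subseteq Q$ of finite genus to $\widehat U$.
\end{theorem}

\begin{proof}
For $\Sigma\in\mathcal S$, let $\Sigma^\circ$ be $\Sigma$ with the interior of a closed disc removed. By Lemma \ref{lem:emb}, applied to fixed copies of $\Sigma^\circ$ and $\Sigma$ in $Q$, the set
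\[
A_\Sigma=\{(K_j)\in\K(Q)^\N\mid \exists j\ (\Sigma^\circ\hookrightarrow K_j)\ \text{ and }\ \forall j\ (K_j\hookrightarrow\Sigma)\}
\]
is analytic. If $A_{\Sigma_1}$ meets $A_{\Sigma_2}$, then $\Sigma_1^\circ\hookrightarrow\Sigma_2$ and $\Sigma_2^\circ\hookrightarrow\Sigma_1$, so $\Sigma_1=\Sigma_2$ by (S3) and (S2). Luzin separation therefore gives a Borel map $\tau$ with value $\Sigma$ on $A_\Sigma$ for every $\Sigma$.

Let $(K_j)$ exhaust $U$ and let $\Sigma=\widehat U$. We check that $(K_j)\in A_\Sigma$. Each $K_j$ lies in a compact subsurface $F\subseteq U$ with $\widehat F=\Sigma$, so $K_j\hookrightarrow\Sigma$. By (S2), any such $F$ is homeomorphic to $\Sigma$ minus the interiors of finitely many disjoint discs, and we may place these inside the disc removed to form $\Sigma^\circ$. Hence $\Sigma^\circ\hookrightarrow F$, and $F$ lies in some member of the exhaustion.
\end{proof}

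\begin{lemma}\label{lem:Borel}
For fixed $m$, $n$, $s$ and $\Sigma$, the conditions ``$D_m\cap D_n\neq\varnothing$'', ``$s$ is connected'', and ``$s$ is connected and $\widehat D_s=\Sigma$'' are Borel in $x$.
\end{lemma}

\begin{proof}
The points $p_k$ are dense, so $D_m$ meets $D_n$ if and only if $h_m(p_k)h_n(p_k)>0$ for some $k$. Whether $s$ is connected depends only on which of its discs meet.

For connected $s$, let $V_j=\{p\mid\max_{n\in s}h_n(p)>2^{-j}\}$ and $K_j=h[\overline{V_j}]$. Then $(K_j)$ exhausts $h[D_s]$, so $\widehat D_s=\tau((K_j))$. Each $K_j$ is a Borel function of $x$, because it meets an open set $O\subseteq Q$ if and only if there is a $k$ with $p_k\in V_j$ and $h(p_k)\in O$.
\end{proof}

\begin{corollary}\label{cor:genus}
The genus and the orientability class of $M_x$ are Borel functions of $x\in\Ctop$.
\end{corollary}

\begin{proof}
Let $r$ range over finite sets and $s$ over connected ones. As $M_x$ is connected, every $r$ lies in some $s$. So the genus is $\sup_s g(\widehat D_s)$. By \eqref{eq:local}, $M_x$ is orientable if and only if every $\widehat D_s$ is. It is infinitely nonorientable if and only if for every $r$ there is an $s$ with $D_s\cap D_r=\varnothing$ and $\widehat D_s$ nonorientable.

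In the remaining case, choose a compact $K$ such that $2g(F)$ has the same parity for all compact subsurfaces $F\supseteq K$. If $K\subseteq D_s$, then $\widehat D_s=\widehat F$ for one of these $F$. Hence $M_x$ is odd nonorientable if and only if there is an $r$ such that $2g(\widehat D_s)$ is odd for all $s\supseteq r$. All these conditions are Borel by Lemma \ref{lem:Borel}.
\end{proof}

\section{The homeomorphism and diffeomorphism problems}\label{sec:main}

Theorem A follows from a lower bound for smooth surfaces and an upper bound for topological ones.

\begin{theorem}\label{thm:lower}
Isomorphism of graphs on $\N$ Borel reduces to diffeomorphism on $\Csm$, by a map whose values are noncompact surfaces of genus $0$.
\end{theorem}

\begin{theorem}\label{thm:upper}
Homeomorphism on $\Ctop$ is classifiable by countable structures.
\end{theorem}

\begin{proof}[Proof of Theorem A]
By (S4), the inclusion $\Csm\to\Ctop$ is a Borel reduction of diffeomorphism to homeomorphism. So graph isomorphism reduces to both relations, and both are classifiable by countable structures.
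\end{proof}

\subsection{The lower bound}
Consider the countable alphabet with letters $(v,k)$, $a_k$, $b_k$ and $c_k$, for $v,k\in\N$. Let $\Omega$ be the set of all finite and infinite words in it. For a finite word $w$, the \emph{cone} $[w]$ consists of $w$ and all its extensions. Give $\Omega$ the topology generated by the cones and their complements. An infinite word has the cones of its finite initial segments as a neighborhood basis. A finite word $w$ has as a neighborhood basis the sets obtained from $[w]$ by deleting finitely many cones $[w\lambda]$, with $\lambda$ a letter.

If we number the letters, the map $n_1n_2\cdots\mapsto0^{n_1}10^{n_2}1\cdots$, with finite words padded by zeros, is a homeomorphism $\Omega\to\{0,1\}^\N$. So we may identify $\Omega$ with the middle-thirds Cantor set in $[0,1]$.

Call a word \emph{principal} if all its letters have the form $(v,k)$. Given a graph $G$ on $\N$, give each finite principal word $u=(v_1,k_1)\cdots(v_n,k_n)$ a \emph{label} $\ell_G(u)$. This is a positive integer which codes, by a fixed injection, the triple
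\[
\bigl(n,\ \{(i,j)\mid v_i=v_j\},\ \{(i,j)\mid v_i\text{ is adjacent to }v_j\text{ in }G\}\bigr).
\]
Let $T_G$ consist of the finite principal words $u$ and the words $uc_kw$, where $w$ is either a finite word in the letters $a_l$, or a word of length at most $\ell_G(u)$ in the letters $b_l$. Let $X_G$ be the set of words all of whose finite initial segments lie in $T_G$. It is nonempty, and it is compact because
\begin{equation}\label{eq:complement}
\Omega\setminus X_G=\bigcup\{[w]\mid w\text{ finite},\ w\notin T_G\}.
\end{equation}

\begin{lemma}[cf.\ \cite{CG}]\label{lem:CG}
Graphs $G$ and $H$ on $\N$ are isomorphic if and only if $X_G$ and $X_H$ are homeomorphic.
\end{lemma}

\begin{proof}
An isomorphism $f\colon G\to H$ permutes the alphabet by $(v,k)\mapsto(f(v),k)$, the other letters being fixed. The induced homeomorphism of $\Omega$ carries $X_G$ onto $X_H$.

For the converse, we first recover the labels from the topology. A point of $X_G$ has \emph{rank} $j\in\N$ if it is an isolated point of the $j$th Cantor--Bendixson derivative. For $m\geq1$, let $Y_m$ be the set of points of $X_G$ which have no countable neighborhood, and which lie in the closure of the set of points of rank $j$ exactly when $j<m$. We claim that
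\[
Y_m=\{uc_k\mid\ell_G(u)=m,\ k\in\N\}.
\]
There are four kinds of points to inspect.
\begin{enumerate}[label=\textup{\roman*.}]
\item The clopen set $X_G\cap[uc_kb_l]$ is countable, so it misses $Y_m$. Each derivative deletes its longest remaining words, so the ranks occurring in it are $0,\dots,\ell_G(u)-1$.
\item The clopen set $X_G\cap[uc_ka_l]$ is a Cantor set. It contains no point of any rank, so it misses $Y_m$.
\item A basic neighborhood of $uc_k$ consists of that point and all but finitely many of the sets in (i) and (ii), with $l$ varying. So $uc_k\in Y_m$ exactly when $m=\ell_G(u)$.
\item Every neighborhood of a principal word, finite or infinite, contains $X_G\cap[u]$ for some finite principal $u$. Labels are unbounded in this cone, since words of different lengths have different labels. By (i) the cone contains points of every rank $j\in\N$, so no principal word is in $Y_m$.
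\end{enumerate}
This proves the claim.

Let $Y_m'$ be the set of accumulation points of $Y_m$. The words with label $m$, if there are any, have a common length $n$. The cone of a word of length $n+1$ contains at most one point of $Y_m$, so every point of $Y_m'$ is an initial segment of a word with label $m$. Each $u$ with label $m$ is the limit of the words $uc_k$, and $[u]$ isolates it in $Y_m'$. A proper initial segment of $u$ is a limit of words with label $m$: vary the index $k$ in the next letter of $u$. Thus the words with label $m$ are exactly the isolated points of $Y_m'$.

Consequently a homeomorphism $\theta\colon X_G\to X_H$ restricts to a bijection between finite principal words which preserves labels, and hence lengths. Suppose that $\theta(u)=u'$, and let $v\in\N$. Since $u(v,k)\to u$ as $k\to\infty$, we have $\theta(u(v,k))\in[u']$ for some $k$. Comparing lengths gives $\theta(u(v,k))=u'(v',k')$ for some $v'$ and $k'$. The same holds for $\theta^{-1}$.

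Starting with the empty word and going back and forth, we obtain two enumerations $(v_i)$ and $(v_i')$ of $\N$, possibly with repetitions. As labels are preserved, $v_i=v_j$ exactly when $v_i'=v_j'$, and $v_i,v_j$ are adjacent in $G$ exactly when $v_i',v_j'$ are adjacent in $H$. So $v_i\mapsto v_i'$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $N_G=(\mathbb C\cup\{\infty\})\setminus X_G$. It has a smooth parameter with two nonempty charts, $U_0=\mathbb C\setminus X_G$ and $U_1=\{|z|<1\}$, glued by $z\mapsto1/z$ on $U_{0,1}=\{|z|>1\}$. Only $U_0$ and its identity map depend on $G$. By \eqref{eq:complement}, a compact $L$ lies in $U_0$ if and only if $L\cap\Omega$ is covered by finitely many cones $[w]$ with $w\notin T_G$. So the parameter is a Borel function of $G$.

For each interval that meets $X_G$ at stage $n$ of the middle-thirds construction, take the concentric open disc $\Delta\subseteq\mathbb C$ of diameter $\frac32\cdot3^{-n}$. Removing these discs from the sphere leaves a compact connected set $F_n$. The $F_n$ exhaust $N_G$, which is therefore connected, and the components of $N_G\setminus F_n$ are the sets $\Delta\setminus X_G$. So ends correspond to nested sequences of discs, and $E(N_G)$ is homeomorphic to $X_G$. Also $N_G$ is orientable of genus $0$, with $E_1(N_G)=E_2(N_G)=\varnothing$. By Theorem \ref{thm:KR} and (S4), $N_G$ and $N_H$ are diffeomorphic if and only if $X_G$ and $X_H$ are homeomorphic. Now apply Lemma \ref{lem:CG}.
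\end{proof}

\subsection{Clopen sets of ends}
The next lemma turns statements about ends into statements about open subsets of the surface.

\begin{lemma}\label{lem:ends}
Let $M$ be a surface, let $K\subseteq M$ be compact, and let $W$ be a union of components of $M\setminus K$. Then $W^*$ meets $E_i(M)$ if and only if $W\setminus L$ has $P_i$ for every compact $L\subseteq M$.
\end{lemma}

\begin{proof}
If $e\in W^*\cap E_i(M)$, then $W\setminus L$ contains $e(K\cup L)$, which has $P_i$.

Conversely, let $(L_j)$ exhaust $M$. Choose a component $V_j$ of $W\setminus L_j$ that has $P_i$, and a point $y_j\in V_j$. The sequence $(y_j)$ has a cluster point $e$ in $M\cup E(M)$, and $e$ is an end because the sequence leaves every compact subset of $M$. Given a compact $L$, pick $j$ with $L\subseteq L_j$ and $y_j\in e(L)$. Then $V_j$ is connected, misses $L$, and meets $e(L)$, so $V_j\subseteq e(L)$. Thus $e(L)$ has $P_i$ and meets $W$. Hence $e\in E_i(M)$, and taking $L=K$ shows that $e\in W^*$.
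\end{proof}

Let $I$ be the countable set of triples $\alpha=(r,t,k)$, where $r,t\subseteq\N$ are finite and $k\in\N$. Given $x\in\Ctop$, let $W_\alpha$ be the union of those components of $M_x\setminus\overline{D_r}$ that contain a disc $D_n$ with $n\in t$. The entry $k$ is only padding.

\begin{lemma}\label{lem:codes}
The map $\alpha\mapsto W_\alpha^*$ is a surjection from $I$ onto the clopen subsets of $E(M_x)$, with infinite fibers. For fixed $m$ and $\alpha$, the condition $D_m\subseteq W_\alpha$ is Borel in $x$.
\end{lemma}

\begin{proof}
A clopen set $C$ is a finite union of basic sets $V^*$. So for some $r$, whether $e\in C$ depends only on the component $e(\overline{D_r})$. As $e$ ranges over $C$, only finitely many components occur. Choose a disc in each, and let $t$ be the set of their indices. Then $C=W_{(r,t,k)}^*$ for every $k$.

The discs that miss $D_r$ cover $M_x\setminus\overline{D_r}$ by connected open sets. Hence $D_m\subseteq W_{(r,t,k)}$ if and only if there is a finite chain $m=n_0,\dots,n_l\in t$ such that each $D_{n_j}$ misses $D_r$ and consecutive discs meet. This is Borel by Lemma \ref{lem:Borel}.
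\end{proof}

\subsection{The countable structure}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Assign to $x\in\Ctop$ the following structure $\mathcal A_x$ with universe $I$. It has three binary relations,
\[
R_i(\alpha,\beta)\iff W_\alpha^*\cap W_\beta^*\cap E_i(M_x)\neq\varnothing\qquad(i=0,1,2).
\]
It also has a unary predicate for each of the countably many pairs consisting of a genus and an orientability class. This predicate holds everywhere if the pair is that of $M_x$, and nowhere otherwise.

The set $W_\alpha\cap W_\beta$ is a union of components of the complement of a compact set. So Lemma \ref{lem:ends}, applied with the cofinal family of compact sets $L=\overline{D_r}$, and \eqref{eq:local} give
\begin{equation}\label{eq:R}
R_i(\alpha,\beta)\iff\forall r\ \exists s\ \bigl(D_s\subseteq W_\alpha\cap W_\beta,\ \ D_s\cap D_r=\varnothing,\ \ \widehat D_s\text{ has }P_i\bigr),
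\end{equation}
where $r$ ranges over finite subsets of $\N$ and $s$ over connected ones. By Lemmas \ref{lem:Borel} and \ref{lem:codes} and Corollary \ref{cor:genus}, the map $x\mapsto\mathcal A_x$ is Borel.

A homeomorphism $M_x\to M_y$ induces a bijection between the clopen sets of ends, which preserves intersections and the property of meeting $E_i$. The fibers in Lemma \ref{lem:codes} are all countably infinite, so this bijection lifts to a permutation of $I$. Any such lift is an isomorphism $\mathcal A_x\to\mathcal A_y$.

Conversely, suppose that $\mathcal A_x\cong\mathcal A_y$. Then $M_x$ and $M_y$ have the same genus and orientability class. In either structure,
\[
W_\alpha^*\subseteq W_\beta^*\iff\forall\gamma\ \bigl(R_0(\alpha,\gamma)\Rightarrow R_0(\beta,\gamma)\bigr),
\]
as one sees by letting $W_\gamma^*$ be the complement of $W_\beta^*$. So the isomorphism induces an isomorphism between the Boolean algebras of clopen sets. By Stone duality, this comes from a homeomorphism $E(M_x)\to E(M_y)$. On either side, the complement of the closed set $E_i$ is the union of the $W_\alpha^*$ for which $R_i(\alpha,\alpha)$ fails. The homeomorphism therefore carries $E_i(M_x)$ onto $E_i(M_y)$. By Theorem \ref{thm:KR}, $M_x$ and $M_y$ are homeomorphic.
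\end{proof}

\subsection{The disconnected case}
We also recover the extension given in \cite[\S4.6]{BS}.

\begin{corollary}
Theorem A remains true with the word ``connected'' omitted.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:lower} and (S4), only the upper bound for homeomorphism needs proof. Two discs lie in the same component of $M_x$ exactly when a finite chain of discs joins them, which is a Borel condition. Keeping only the indices of discs in the component of $D_n$, and renumbering them, gives data as in Lemma \ref{lem:discs} for that component. So we obtain a complete invariant $\mathcal A_{x,n}$ of the component that is Borel in $x$. Take the disjoint union of the $\mathcal A_{x,n}$ over those $n$ that are least in their component, add the equivalence relation of lying in the same summand, and list the universe in the order of a fixed enumeration of $\N\times I$. The result is a Borel complete invariant of $M_x$.
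\end{proof}

\section{Further questions}\label{sec:questions}

Our argument does not produce a triangulation, so it does not reprove the Borel Jordan--Schoenflies and triangulation theorems of \cite{BS}, which have their own interest. It also gives no explicit Borel rank for the map $\tau$.

\begin{question}
What are the exact Borel ranks of the sets of surfaces with a given genus and orientability class, in terms of the generating conditions of Section \ref{sec:param}?
\end{question}

Brown and Messer \cite{BM} classified noncompact surfaces with boundary. Their invariants also record the ends of the boundary components, together with orientation data.

\begin{question}
Can the Brown--Messer invariants be made Borel by a comparably short separation argument?
\end{question}

\end{document}
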